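\documentclass[12pt,letterpaper]{amsart}
\usepackage{geometry,amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zb}{\overline{z}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\sumprime}{\sideset{}{'}\sum}

\title[Reinhardt domains, monomials, and compactness]{Reinhardt domains, monomials, and compactness of the $\overline{\partial}$-Neumann operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize compactness of the $\dbar$-Neumann operator $N_q$ on bounded pseudoconvex Reinhardt domains, in all dimensions and at all form levels, with no assumption on the boundary. The criterion is that the sets where monomials nearly attain their maximum modulus have $q$-dimensional coordinate projections of asymptotically vanishing volume. On complete semialgebraic domains, this amounts to the absence of $q$-dimensional analytic varieties from the boundary. On smooth domains, the criterion can be arithmetic: we give a smooth family of domains $\Omega_\theta\subset\C^4$, all with the same analytic discs in the boundary, such that $N_1$ is compact exactly when $\theta$ is irrational.
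\end{abstract}

\maketitle

\section{Introduction and Results}

Let $\Omega$ be a bounded pseudoconvex domain in $\C^n$, and let $1\leq q\leq n$. The norm of a $(0,q)$-form $u=\sum_J'u_J\,d\zb_J$ is given by $\|u\|^2=\sum_J'\int_\Omega|u_J|^2$. We set
\[
Q(u)=\|\dbar u\|^2+\|\dbar^*u\|^2,\qquad u\in dom(Q):=dom(\dbar)\cap dom(\dbar^*).
\]
The $\dbar$-Neumann operator $N_q$ is the bounded inverse of the self-adjoint operator associated with $Q$, and $\dbar^*N_q$ is the canonical solution operator for $\dbar$. Compactness of $N_q$ is equivalent to compactness of the embedding of $dom(Q)$ into $L^2_{(0,q)}(\Omega)$, and it implies compactness of $\dbar^*N_q$ (\cite{FS01}, Lemma 1). For background, see \cite{StraubeBook}. It is a basic problem to decide from the geometry of $\Omega$ whether $N_q$ is compact. Answers are known for convex domains (\cite{FS98}), for smooth complete Hartogs domains in $\C^2$ (\cite{CF05}), and for domains with bounded intrinsic geometry (\cite{Zimmer}).

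We say that $\Omega$ is a \emph{Reinhardt domain} if it is invariant under rotation of each coordinate, and that it is \emph{complete} if each coordinate may be multiplied by any number of modulus at most one. Fu and Straube proved that on a bounded pseudoconvex Reinhardt domain, $N_q$ is compact if $b\Omega$ contains no $q$-dimensional analytic variety. For $q=n-1$ they gave a characterization: $N_{n-1}$ is compact if and only if there is no such variety in $b\Omega\setminus\{z_1\cdots z_n=0\}$ (\cite{FS01}, Theorem 12 and Remark 10; the complete case goes back to \cite{SSU89}). At lower form levels, varieties inside the coordinate hyperplanes cause difficulties. They obstruct compactness under suitable nondegeneracy assumptions (\cite{SS06,DallAra}). However, Wang, Yuan, and Zhang \cite{WYZ} recently found a smooth bounded pseudoconvex complete Reinhardt domain in $\C^3$ with a disc in its boundary and with $N_1$ compact. This leaves the problem of determining on which Reinhardt domains $N_q$ is compact when $q\leq n-2$. We solve it here.

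Write $\one=(1,\ldots,1)$ and $\Omega^*=\Omega\setminus\{z_1\cdots z_n=0\}$, and let
\[
\A=\{a\in\Z^n: z^{a-\one}\in L^2(\Omega)\}.
\]
When $\Omega$ is complete, $\A=\{1,2,\ldots\}^n$. For $a\in\A$ the monomial $z^a$ is bounded (Lemma \ref{LemConvex} below), and we put
\[
E_a=\Big\{z\in\Omega^*:|z^a|>e^{-1}\sup_{\Omega^*}|z^a|\Big\},
\qquad
V_q(a)=\max_{|I|=q}\operatorname{vol}_{2q}(\pi_IE_a).
\]
Here $I\subset\{1,\ldots,n\}$, and $\pi_I$ is the projection onto the coordinates with index in $I$.

\begin{theorem}\label{ThmMain}
Let $\Omega$ be a bounded pseudoconvex Reinhardt domain in $\C^n$, and let $1\leq q\leq n$. The following are equivalent.

(i) $N_q$ is compact.

(ii) $\dbar^*N_q$ is compact.

(iii) $V_q(a)\to0$ as $|a|\to\infty$ in $\A$.
\end{theorem}

Neither completeness nor boundary regularity is assumed. On the bidisc, for example, $E_{(1,k)}$ projects onto the annulus $\{e^{-1}<|z_1|<1\}$ for every $k$, so $N_1$ is not compact. In logarithmic coordinates, $E_a$ is a cap cut from a convex set by a hyperplane. Condition (iii) is therefore a matter of convex geometry.

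The proof that (iii) is sufficient cannot go through Catlin's property $(P)$ or McNeal's property $(\widetilde P)$, since both fail in the example of \cite{WYZ}. We study instead the limit of the measures $|u_k|^2dV$ along a sequence that violates compactness. Its image in the space of moduli $(|z_1|,\ldots,|z_n|)$ gives no mass to logarithmically affine sets of dimension less than $q$. Under (iii), Hörmander's estimate forces it to concentrate on such sets.

\smallskip

Our first application shows that for domains defined by polynomial inequalities, boundary varieties do decide compactness, however degenerate or singular the boundary is along them.

\begin{theorem}\label{ThmAlg}
Let $\Omega$ be a bounded pseudoconvex complete Reinhardt domain in $\C^n$ that is a semialgebraic subset of $\R^{2n}$, and let $1\leq q\leq n-1$. Then $N_q$ is compact if and only if $b\Omega$ contains no $q$-dimensional analytic variety.
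\end{theorem}

The new part is necessity. Completeness cannot be omitted, as the ball with a coordinate hyperplane removed shows (\cite{FS01}, section 4).

\smallskip

Smooth domains behave quite differently.

\begin{theorem}\label{ThmEx}
(i) For every $n\geq3$, there is a smooth bounded pseudoconvex complete Reinhardt domain in $\C^n$ with $N_1$ compact whose boundary contains a complex ball of dimension $n-2$.

(ii) There are smooth bounded pseudoconvex complete Reinhardt domains $\Omega_\theta\subset\C^4$, $1\leq\theta\leq2$, with defining functions depending smoothly on $\theta$, such that $N_1$ is compact on $\Omega_\theta$ if and only if $\theta$ is irrational. All the boundaries contain the same analytic discs, and the defining functions agree to infinite order along these discs.
\end{theorem}

For $n=3$, part (i) is the theorem of \cite{WYZ}, and it is remarked in \cite{Yuan} that their construction extends to higher dimensions. We include (i) because it comes with the proof of (ii), and with an explicit defining function. The dimension $n-2$ is maximal (\cite{SS06}). The proof of (ii) shows that Theorem \ref{ThmMain} would be false if real exponents were allowed in place of integer ones.

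\smallskip

Theorems \ref{ThmMain}, \ref{ThmAlg}, and \ref{ThmEx} are proved in sections 2, 3, and 4, respectively. Section 5 is an appendix on the Morrey--Kohn inequality for nonsmooth domains.

\section{Proof of Theorem \ref{ThmMain}}

After a dilation, $\overline\Omega$ lies in the open unit polydisc. We write $x_j=\log|z_j|$ and $R(z)=(|z_1|,\ldots,|z_n|)$, and we apply $\exp$ and $\log$ to vectors coordinatewise. By pseudoconvexity, the logarithmic image
\[
X=\{x\in\R^n:e^x\in\Omega\}\subset(-\infty,0)^n
\]
is open and convex. Also, $\int_\Omega|z^{a-\one}|^2dV=(2\pi)^n\int_Xe^{2a\cdot x}dx$. We abbreviate $\pi_Ix$ to $x_I$, and denote by $\one_I$ the vector with entries $1$ on $I$ and $0$ elsewhere. The $\ell^1$ norm of a vector is $|x|_1$, and the volume of a set $D\subset\R^n$ is $|D|$.

For $\alpha\in\Z^n$, let $L^2_\alpha$ consist of the square integrable forms whose pullback under each rotation $z_j\mapsto e^{i\vartheta_j}z_j$ equals $e^{i\alpha\cdot\vartheta}$ times the form. Equivalently, each coefficient $u_J$ transforms like $z^{\alpha+\one_J}$. Rotations are unitary and commute with $\dbar$. Hence $\dbar$, $\dbar^*$, and $N_q$ preserve these spaces, and the decomposition into them is orthogonal both in $L^2$ and for $Q$.

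We begin with an elementary fact about convex sets.

\begin{lemma}\label{LemConvex}
Let $D\subset\R^n$ be nonempty, open, and convex, and let $a\in\R^n$. Then $\int_De^{2a\cdot x}dx<\infty$ if and only if $a\cdot v<0$ for the direction $v$ of every ray in $D$. In this case $m=\sup_Da\cdot x$ is finite, the sets $D(t)=\{x\in D:a\cdot x>m-t\}$ are bounded, and for integers $t\geq0$,
\begin{equation}\label{tails}
\int_De^{2a\cdot x}dx\geq e^{2m-2}|D(1)|,\qquad
\int_{D\setminus D(t)}e^{2a\cdot x}dx\leq\delta_t\,e^{2m}|D(1)|,
\end{equation}
where $\delta_t=\sum_{l\geq t}(l+1)^ne^{-2l}$.
\end{lemma}

\begin{proof}
If $D$ contains a ray with direction $v$, then $D+sv\subset D$ for all $s\geq0$. When $a\cdot v\geq0$, the integral diverges over a union of disjoint translates of a ball.

Conversely, suppose that $a\cdot v<0$ for all such $v$. The open convex sets $\{x\in D:a\cdot x>c\}$ contain no ray, so they are bounded. Thus $m$ is finite and is attained at some $p\in\overline D$. The homothety with center $p$ and ratio $1/(l+1)$ maps $D(l+1)$ into $D(1)$, so $|D(l+1)|\leq(l+1)^n|D(1)|$. Summing over the sets $D(l+1)\setminus D(l)$ gives the second inequality in \eqref{tails}, and hence convergence. The first inequality is clear.
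\end{proof}

For $a\in\A$ and $t>0$, define the convex set
\[
K_a(t)=\{x\in X:a\cdot x>\sup\nolimits_Xa\cdot x-t\}.
\]
Then $K_a(1)$ is the logarithmic image of $E_a$. We will use the following condition.

\smallskip
\noindent$(S_q)$\quad \emph{There are $t>0$, a set $I$ with $|I|=q$, and a closed $q$-dimensional simplex $\Delta\subset\R^I$, such that $\Delta\subset\pi_IK_a(t)$ for infinitely many $a\in\A$.}
\smallskip

The next lemma uses the midpoint construction from \cite{FS98}. We integrate by parts on the resulting $q$-dimensional slices against a compactly supported test form, as in \cite{CSS20}, section 2.

\begin{lemma}\label{LemNec}
If $(S_q)$ holds, then $\dbar^*N_q$ is not compact.
\end{lemma}

\begin{proof}
Let $a$ be one of the exponents in $(S_q)$, and put $\alpha=a-\one$. The constants implicit in $\lesssim$ will not depend on $a$. Lifting the vertices of $\Delta$ gives an affine map $\sigma:\Delta\to K_a(t)$ with $\sigma(y)_I=y$. Set
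\[
D=\{x\in X:x_I\in\Delta^\circ\},\qquad m=\sup_Da\cdot x,\qquad G=D(1).
\]
Let $\omega_J$ be the wedge product of the forms $d\zb_j/\zb_j$, $j\in J$, and let $\chi_\Delta$ be the indicator function of $\Delta$. Define
\[
f=z^\alpha\chi_\Delta(x_I)\,\omega_I .
\]
Being square integrable, $z^\alpha$ extends holomorphically from $\Omega^*$ to $\Omega$. The other factor is the pullback of a bounded $(0,q)$-form on $\C^I$, and so is $\dbar$-closed. Thus $f$ is a nonzero $\dbar$-closed form in $L^2_\alpha$. By \eqref{tails},
\begin{equation}\label{normf}
\|f\|^2\lesssim e^{2m}|G|.
\end{equation}

The solution $v=\dbar^*N_qf$ also lies in $L^2_\alpha$. On $\Omega^*$ it therefore has the form $v=z^\alpha\sum'_{|J|=q-1}v_J(x)\omega_J$, and
\begin{equation}\label{normv}
\|v\|^2=(2\pi)^n\int_XW^2e^{2a\cdot x}dx,\qquad
W^2:=\sumprime_J|v_J|^2e^{-2\one_J\cdot x}.
\end{equation}
Since $\dbar x_j=d\zb_j/(2\zb_j)$, the form $\eta=\sum_J'v_J\,dx_J$ satisfies $d\eta=2\,dx_I$ on $D$ in the sense of distributions.

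Consider the affine submersion
\[
\Phi:\Delta^\circ\times G\to D,\qquad \Phi(y,x)=\tfrac12(\sigma(y)+x).
\]
Then $a\cdot\Phi>m-(t+1)/2$, and $d(\Phi^*\eta)\wedge dx=2^{1-q}dy\wedge dx$, where $dy$ and $dx$ are the volume forms of the two factors. Fix $\varphi\in C_0^\infty(\Delta^\circ)$ with integral one. For $\kappa\in C_0^\infty(G)$ with $0\leq\kappa\leq1$, testing against $\varphi(y)\kappa(x)$ gives
\begin{equation}\label{parts}
2^{1-q}\int_G\kappa\,dx=\pm\int_{\Delta^\circ\times G}\kappa\;\Phi^*\eta\wedge d\varphi\wedge dx.
\end{equation}
The integrand on the right is dominated by $\sum_J'|v_J\circ\Phi|\prod_{j\in J}|\nabla\sigma_j|$. The slopes $|\nabla\sigma_j|$ need not be bounded in $a$. But $\sigma_j$ is affine and negative on $\Delta$, so for $y$ in the support of $\varphi$,
\[
|\nabla\sigma_j|\leq\frac{|\sigma_j(y)|}{\operatorname{dist}(y,b\Delta)}
\lesssim|\Phi_j(y,x)|\leq e^{-\Phi_j(y,x)}.
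\]
Hence the integrand is dominated by $W\circ\Phi$. For fixed $y$, the map $\Phi(y,\cdot)$ is injective with Jacobian $2^{-n}$. Letting $\kappa$ increase to $1$ in \eqref{parts}, and using the Cauchy--Schwarz inequality, \eqref{normv}, and the lower bound on $a\cdot\Phi$, we obtain
\[
|G|\lesssim\int_\Delta\int_GW\circ\Phi\,dx\,dy\lesssim|G|^{1/2}e^{-m}\|v\|.
\]
In view of \eqref{normf}, $\|f\|\lesssim\|\dbar^*N_qf\|$. This holds for infinitely many mutually orthogonal nonzero forms $f$, so $\dbar^*N_q$ is not compact.
\end{proof}

The converse direction takes three lemmas. The first two rely on the inequality
\begin{equation}\label{MK}
\sumprime_J\sum_{j=1}^n\Big\|\frac{\partial u_J}{\partial\zb_j}\Big\|^2\leq Q(u),\qquad u\in dom(Q),
\end{equation}
which is proved in the appendix.

For $y\in\R^I$, let $\exp_I(y)\in[0,\infty)^n$ have entries $e^{y_j}$ for $j\in I$ and $0$ for $j\notin I$. A \emph{flat of dimension $d$} is a set $\exp_I(A)$, where $A\subset\R^I$ is an affine subspace of dimension $d$. We allow $I=\emptyset$, which gives the flat $\{0\}$. The following lemma is a version for measures of Kohn's principle that the gradient of a multiplier is a vector multiplier (\cite{Kohn79}).

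\begin{lemma}\label{LemFlat}
Let $u_k\in dom(Q)$ be $(0,q)$-forms with $\|u_k\|=1$ and $Q(u_k)$ bounded. Suppose that the measures $R_*(|u_k|^2dV)$ converge weakly to $\nu$. Then $\nu(P)=0$ for every flat $P$ of dimension less than $q$.
\end{lemma}

\begin{proof}
Let $P=\exp_I(A)$, with $\dim A=d<q$. Define $A$ by $|I|-d$ independent affine equations $\ell_i=0$. On $U=\{z:z_j\neq0\text{ for }j\in I\}$, consider the $n-d$ real functions $\ell_i(x_I)$ and $\operatorname{Re}z_j$, $j\notin I$. Call them $g_1,\ldots,g_{n-d}$. The forms $\dbar g_l$ are pointwise linearly independent.

Let $T_l$ be the pointwise adjoint of $\dbar g_l\wedge\cdot\,$. A form annihilated by all $T_l$ belongs to the exterior algebra of the orthogonal complement of the $\dbar g_l$. That complement has dimension $d<q$, so a $(0,q)$-form with this property is zero. Consequently,
\begin{equation}\label{contract}
|u|^2\lesssim\sum_l|T_lu|^2
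\end{equation}
for $(0,q)$-forms, uniformly on compact subsets of $U$.

Fix a nonnegative, rotation invariant $\chi\in C_0^\infty(U)$. By \eqref{MK}, $\|\dbar(\chi T_lu_k)\|$ is bounded in $k$. For $\delta>0$, set $\eta=\delta\arctan(g_l/\delta)\chi T_lu_k$. Then $\eta\in dom(\dbar)$, $\|\eta\|\lesssim\delta$, and
\[
\dbar\eta=\frac{\chi}{1+g_l^2/\delta^2}\,\dbar g_l\wedge T_lu_k+\delta\arctan(g_l/\delta)\,\dbar(\chi T_lu_k).
\]
The identity $(u_k,\dbar\eta)=(\dbar^*u_k,\eta)$ now gives
\begin{equation}\label{kohn}
\int_\Omega\frac{\chi\,|T_lu_k|^2}{1+g_l^2/\delta^2}\,dV\lesssim\delta,
\end{equation}
uniformly in $k$ and $\delta$. Put $\gamma(r)=\sum_i\ell_i(\log r_I)^2+\sum_{j\notin I}r_j^2$. Then $g_l^2\leq\gamma\circ R$, and $\gamma=0$ on $P$. We sum \eqref{kohn} over $l$, use \eqref{contract}, and let $k\to\infty$. The result is
\[
\int_P\chi\,d\nu\leq\int\frac{\chi}{1+\gamma/\delta^2}\,d\nu\lesssim\delta.
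\]
Since $\delta$ and $\chi$ are arbitrary, $\nu(P)=0$.
\end{proof}

Now let $0=\tau_0<\tau_1<\cdots<\tau_N=1$ be a partition with mesh at most $\varepsilon$. A \emph{box} $B$ is a product of $n$ of the open intervals $(\tau_{l-1},\tau_l)$. A \emph{wall} is a hyperplane $\{r_j=\tau_l\}$ with $l\geq1$; the coordinate hyperplanes are not walls. The sets $\Omega_B=\Omega\cap R^{-1}(B)$ are disjoint and cover $\Omega$ up to a null set.

\begin{lemma}\label{LemApprox}
For $u\in dom(Q)\cap L^2_\alpha$, there is a form $h$ such that each $h_J$ is a constant multiple of $z^{\alpha+\one_J}$ on each $\Omega_B$, and
\[
\|u-h\|^2\leq C_n\varepsilon^2Q(u).
\]
The constant $C_n$ depends only on $n$.
\end{lemma}

\begin{proof}
Each nonempty $\Omega_B$ is pseudoconvex. It is connected because $X\cap\log B$ is convex. Let $s_j$ be the left endpoints of the sides of $B$, and put $\lambda=\varepsilon^{-2}\sum_j(|z_j|-s_j)^2$. On $\Omega_B$ we have $0\leq\lambda\leq n$, and the complex Hessian of $\lambda$ is at least $1/(2\varepsilon^2)$. Hörmander's estimate with weight $\lambda$ (\cite{Hormander}, Lemma 4.4.1), applied to the $(0,1)$-form $\dbar u_J$, gives a holomorphic function $h_J$ on $\Omega_B$ with
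\[
\int_{\Omega_B}|u_J-h_J|^2\leq C_n\varepsilon^2\int_{\Omega_B}|\dbar u_J|^2.
\]
Project $h_J$ orthogonally onto the functions that transform like $z^{\alpha+\one_J}$. This does not increase the left hand side, and it leaves a single term of the Laurent series of $h_J$. Now sum over $B$ and $J$, and use \eqref{MK}.
\end{proof}

The last lemma is where condition (iii) enters. The exponents in it need not belong to $\A$, so part of the proof consists of passing from a box to all of $\Omega$.

\begin{lemma}\label{LemLimit}
Assume (iii) in Theorem \ref{ThmMain}. Let $B$ be a box with $D=X\cap\log B\neq\emptyset$, and let $a_k\in\Z^n$ be distinct, with $\int_De^{2a_k\cdot x}dx<\infty$. Let $\mu_k$ be the image under $\exp$ of the probability measure on $D$ proportional to $e^{2a_k\cdot x}dx$. If $\mu_k\to\mu$ weakly, then $\mu$ is carried by the union of the walls and finitely many flats of dimension less than $q$.
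\end{lemma}

\begin{proof}
Denote by $D_k(t)$ the sets from Lemma \ref{LemConvex} for the exponent $a_k$. After passing to a subsequence, for every integer $t\geq1$ the closures of $\exp D_k(t)$ converge in the Hausdorff metric to a compact set $F_t$. By \eqref{tails}, $\mu(F_t)\geq1-e^2\delta_t$. So $\mu$ is carried by $F=\bigcup_tF_t$.

Write $F=\bigcup_I\exp_I(Y_I)$, where $Y_I=\{y\in\R^I:\exp_I(y)\in F\}$. A point $y$ is in $Y_I$ precisely when there are $t$ and points $x_k\in D_k(t)$ with
\begin{equation}\label{conv}
(x_k)_I\to y,\qquad (x_k)_j\to-\infty\quad\text{for }j\notin I.
\end{equation}
In particular, $Y_I$ is convex. It suffices to rule out that for some $I$, $\dim Y_I\geq q$ and $\exp_I(Y_I)$ is not contained in a wall.

Suppose this happens, and let $y^0$ be in the relative interior of $Y_I$. Since $Y_I$ lies in the closure of the open box $\pi_I(\log B)$ but in none of its faces, $y^0$ lies in that open box. Choose $0<\rho<1$ so that the box contains the $\ell^1$ ball of radius $2\rho$ about $y^0$. Complete $y^0$ to affinely independent points $y^0,\ldots,y^q\in Y_I$. Choose corresponding sequences $x_k^i\in D_k(t)$ as in \eqref{conv}, with a common $t$. Note that for $j\notin I$, the $j$-th side of $B$ must have left endpoint $0$.

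Let $x\in X$ be arbitrary, and put
\[
\lambda=\frac{\rho}{2+|(x-x_k^0)_I|_1}\leq\frac12,\qquad x'=x_k^0+\lambda(x-x_k^0)\in X.
\]
Then $|(x'-x_k^0)_I|_1\leq\rho$. For $j\notin I$ we have $x'_j\leq(x_k^0)_j/2$, because $x_j<0$. Thus $x'\in D$ once $k$ is large, independently of $x$. We consider only such $k$ from now on. It follows that $a_k\cdot(x'-x_k^0)<t$, that is,
\[
a_k\cdot(x-x_k^0)\leq\frac t\rho\big(2+|(x-x_k^0)_I|_1\big).
\]
Fix an integer $M\geq1+t/\rho$, and set $b_k=a_k+M\one_I$. Since $\one_I\cdot x=-|x_I|_1$ and $(x_k^0)_I$ is bounded, there is $c_1$ independent of $k$ such that
\begin{equation}\label{global}
b_k\cdot(x-x_k^0)\leq c_1-|x_I|_1,\qquad x\in X.
\end{equation}

We claim that $b_k\in\A$. Otherwise, by Lemma \ref{LemConvex}, $X$ contains a ray $\{x_k^0+sv:s\geq0\}$ with $b_k\cdot v\geq0$. Then \eqref{global} forces $v_I=0$. The other entries of $v$ are nonpositive, since $X\subset(-\infty,0)^n$. So the ray stays in $D$, and $a_k\cdot v=b_k\cdot v\geq0$. This contradicts the integrability of $e^{2a_k\cdot x}$ over $D$.

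The differences $b_k\cdot(x_k^i-x_k^0)$ are bounded. By \eqref{global}, all $x_k^i$ therefore lie in $K_{b_k}(c_2)$ for a fixed $c_2\geq1$. Pick $p_k\in K_{b_k}(1/2)$. Then \eqref{global} gives $|(p_k)_I|_1\leq c_1+1$, and the simplex with vertices
\[
p_k+\frac{1}{2c_2}(x_k^i-p_k),\qquad 0\leq i\leq q,
\]
lies in $K_{b_k}(1)$. Choose $I'\subset I$ with $|I'|=q$ so that the points $y^i_{I'}$ are affinely independent. The projections of these simplices to $\R^{I'}$ stay in a bounded set, and their volumes have a positive limit. Hence $V_q(b_k)$ does not tend to zero. The $b_k$ are distinct, so this contradicts (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}:]
As recalled in the introduction, (i) implies (ii).

To see that (ii) implies (iii), suppose that (iii) fails. Then there are $c>0$, a set $I$ with $|I|=q$, and infinitely many $a\in\A$ with $\operatorname{vol}_{2q}(\pi_IE_a)\geq c$. For $L$ large, the part of the unit polydisc in $\C^I$ where some $|z_j|\leq e^{-L}$ has volume at most $c/2$. So the convex sets $\pi_IK_a(1)\cap(-L,0)^I$ have volumes bounded below. As they lie in a fixed cube, they contain balls of a fixed radius. Along a subsequence the centers converge, and so infinitely many of these sets contain a common $q$-dimensional simplex. Thus $(S_q)$ holds, and (ii) fails by Lemma \ref{LemNec}.

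Finally, assume (iii), and suppose that $N_q$ is not compact. For fixed $\alpha$, the set $\{u\in dom(Q)\cap L^2_\alpha:Q(u)\leq1\}$ is bounded in $L^2$. By Lemma \ref{LemApprox}, it lies arbitrarily close to finite dimensional subspaces, so it is relatively compact. If the infimum of $Q$ on unit vectors of $L^2_\alpha$ tended to infinity with $|\alpha|$, the embedding of $dom(Q)$ into $L^2$ would be compact. Therefore there are distinct $\alpha_k$ and forms $u_k\in dom(Q)\cap L^2_{\alpha_k}$ with $\|u_k\|=1$ and $Q(u_k)$ bounded. We may assume that $R_*(|u_k|^2dV)$ converges weakly to a probability measure $\nu$, which is supported in $[0,1)^n$.

Given $0<\varepsilon<1$, choose a partition of mesh at most $\varepsilon$ whose walls have $\nu$-measure zero. This is possible because each marginal of $\nu$ has at most countably many atoms. Let $h_k$ be the approximations to $u_k$ from Lemma \ref{LemApprox}. The measure $R_*(|h_k|^2dV)$ is a finite sum, over $J$ and $B$. Each nonzero term is a bounded multiple of a measure as in Lemma \ref{LemLimit}, with $a_k=\alpha_k+\one_J+\one$. Pass to a subsequence along which all terms converge weakly. By Lemma \ref{LemLimit}, applied to the terms with nonzero limit, the limit $\nu'$ of the sum is carried by a set $Z$ consisting of the walls and finitely many flats of dimension less than $q$. By Lemma \ref{LemFlat}, $\nu(Z)=0$. Since total variation is weakly lower semicontinuous,
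\[
1\leq\|\nu-\nu'\|\leq\liminf_{k\to\infty}\int_\Omega\big||u_k|^2-|h_k|^2\big|\,dV\lesssim\varepsilon,
\]
with a constant independent of $\varepsilon$. For small $\varepsilon$ this is a contradiction. So (iii) implies (i).
\end{proof}

The proof also shows that \emph{$N_q$ fails to be compact if and only if $(S_q)$ holds}. We use the theorem in this form below. Note that $(S_q)$ is unaffected by dilations of $\Omega$.

\section{Proof of Theorem \ref{ThmAlg}}

\begin{proof}[Proof of Theorem \ref{ThmAlg}:]
Absence of $q$-dimensional varieties implies compactness by \cite{FS01}, Theorem 12. For the converse, let $V\subset b\Omega$ be a connected complex manifold of dimension $q$. We keep the normalization of section 2 and verify $(S_q)$.

After shrinking $V$, there is a set $I$ such that $z_j$ has no zeros on $V$ for $j\in I$, and vanishes identically on $V$ for $j\notin I$. Because $\Omega$ is complete, $X_I:=\pi_IX$ equals $\{y:\exp_I(y)\in\Omega\}$, and both $X$ and $X_I$ are stable under decreasing coordinates. Hence $z\mapsto x_I$ maps $V$ into $bX_I$. Let $c\neq0$ be an outer normal of a supporting hyperplane of $X_I$ at a point of the image. The entries of $c$ are nonnegative. The pluriharmonic function $c\cdot x_I$ attains a maximum on $V$, so it is constant there. Thus the convex hull $Y$ of the image lies in the supporting hyperplane and in $bX_I$. If $b\cdot y$ is constant on $Y$, then the locally defined holomorphic function $b\cdot\log z_I$ has constant real part on $V$, and so is constant. Counting these equations gives $\dim Y\geq q$.

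Define
\[
g(y)=\sup\Big\{\sum_{j\notin I}x_j:x\in X,\ x_I=y\Big\},\qquad y\in X_I,
\]
with an empty sum equal to zero. This function is finite, concave, and nonincreasing in each variable. By the Tarski--Seidenberg theorem (\cite{BCR}, chapter 2), $G(r)=e^{g(\log r)}$ is semialgebraic. For $y\in Y$ and $0<\tau<1$, let $y(\tau)\in X_I$ be obtained by adding $\log(1-\tau)$ to every coordinate of $y$.

The graphs of the positive functions $\tau\mapsto G((1-\tau)e^y)$ are defined by a bounded number of polynomials of bounded degree, and they have empty interior. So each of these functions satisfies a nontrivial polynomial equation whose degree is bounded independently of $y$. The leading exponent $p(y)$ of its Puiseux expansion at $\tau=0$ is determined by an edge of the Newton polygon. Therefore $p$ takes only finitely many values, and for each fixed $y\in Y$,
\begin{equation}\label{puiseux}
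g(y(\tau))=p(y)\log\tau+O(1)\qquad\text{as }\tau\to0.
\end{equation}
The functions $y\mapsto g(y(\tau))/\log\tau$ are convex, and so is their limit $p$. A convex function with finitely many values is constant on the relative interior of its domain.

Choose affinely independent points $y^0,\ldots,y^q$ in the relative interior of $Y$, with barycenter $y^*$. For $k\geq2$, write $y_k^i=y^i(1/k)$ and $y_k^*=y^*(1/k)$. By \eqref{puiseux},
\begin{equation}\label{defect}
g(y_k^*)-\frac1{q+1}\sum_{i=0}^qg(y_k^i)=O(1).
\end{equation}
Since $g$ is concave and nonincreasing, there is $b_k\in[0,\infty)^I$ such that $b_k\cdot y+g(y)$ attains its maximum over $X_I$ at $y_k^*$. Its deficits from this maximum at the points $y_k^i$ are nonnegative, and their mean is the left hand side of \eqref{defect}. So each deficit is bounded in $k$. Likewise, $kc\cdot y_k^i$ differs from $\sup_{X_I}kc\cdot y$ by $k|c|_1|\log(1-1/k)|=O(1)$.

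Let $a_k\in\A$ have entries $\lfloor(b_k)_j+kc_j\rfloor+1$ for $j\in I$, and $1$ for $j\notin I$. Then $|a_k|\to\infty$. The vector $d_k=(a_k)_I-b_k-kc$ lies in $(0,1]^I$. Hence $d_k\cdot y$ is negative on $X_I$ and bounded at the points $y_k^i$. Adding the three contributions, we find
\[
(a_k)_I\cdot y_k^i+g(y_k^i)\geq\sup_{y\in X_I}\big((a_k)_I\cdot y+g(y)\big)-O(1)=\sup_Xa_k\cdot x-O(1).
\]
That is, $y_k^i\in\pi_IK_{a_k}(t)$ for some $t$ independent of $k$. Choose $I'\subset I$ with $|I'|=q$ so that the points $y^i_{I'}$ are affinely independent. Since $y_k^i\to y^i$, a fixed closed simplex in the interior of the convex hull of the $y^i_{I'}$ lies in $\pi_{I'}K_{a_k}(t)$ for all large $k$. This is $(S_q)$.
\end{proof}

\section{Proof of Theorem \ref{ThmEx}}

As in \cite{WYZ}, our defining functions are the sum of $|w|^2$, a cutoff term, and a potential that is infinitely flat along the variety. We build the potential from
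\[
H(\ell)=\int_\ell^\infty\exp(-e^\tau)\,\frac{d\tau}{\tau},\qquad 0<\ell\leq\infty.
\]
This function decreases strictly from $\infty$ to $0$, and $H(e^v)$ is convex in $v$. Moreover,
\begin{equation}\label{H}
H(\sqrt{\ell\ell'})\leq\tfrac12\big(H(\ell)+H(\ell')\big),\qquad H(\ell+1)\leq\exp(-e^\ell)H(\ell),
\end{equation}
and $H$ and each of its derivatives are $O(\exp(-e^\ell/2))$ as $\ell\to\infty$. Fix a smooth, convex, nondecreasing function $\chi$ that vanishes on $(-\infty,1/2]$ and has $\chi(1)=1$.

Use coordinates $(z,w,\zeta)\in\C^d\times\C\times\C^m$, and write $s=|z|^2$ and $\ell_j=\log(1/|\zeta_j|)$. For part (i), take $d=n-2$, $m=1$, and
\begin{equation}\label{rho1}
\varrho=|w|^2+\chi(s)+H(e^{-s}\ell_1).
\end{equation}
For part (ii), take $d=1$, $m=2$, and
\begin{equation}\label{rho2}
\varrho=|w|^2+\chi(s)+H(e^{-s}\ell_1)+H(e^{-s}\ell_2)+H(U),\qquad U=\frac{\ell_1+\theta\ell_2-s}{9}.
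\end{equation}
In both cases, $\varrho$ is defined on the open set where all arguments of $H$ lie in $(0,\infty]$, and it tends to infinity at the boundary of that set. The domain is $\Omega=\{\varrho<1\}$.

\begin{proof}[Proof of Theorem \ref{ThmEx}:]
Where an argument of $H$ tends to infinity, each of its derivatives grows at most exponentially in the argument itself. The decay of $H$ thus shows that $\varrho$ is smooth, jointly with $\theta$, and that the terms containing $H$ vanish to infinite order on $\{\zeta=0\}$. Every summand of $\varrho$ is nondecreasing in the moduli of the coordinates. Every summand is also convex in logarithmic coordinates, because the logarithms of the arguments of $H$ are concave. So $\Omega$ is a bounded, logarithmically convex, complete Reinhardt domain, and hence is pseudoconvex. If $\varrho(p)=1$, the convex function $\tau\mapsto\varrho(e^\tau p)$ tends to $0$ at $-\infty$, so its derivative at $0$ is positive. Therefore $b\Omega$ is smooth. It contains the complex ball $\{s<1/2,\ w=1,\ \zeta=0\}$ of dimension $d$.

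\smallskip

Next, let $r\neq r'$ be points of $R(\overline\Omega)$, and let $\bar r$ be their coordinatewise geometric mean. We claim that
\begin{equation}\label{strict}
\varrho(\bar r)=1\quad\Longrightarrow\quad r_z\neq r_z'\ \text{ and }\ r_\zeta=r'_\zeta=0.
\end{equation}
Indeed, by convexity and continuity, each summand of $\varrho$ at $\bar r$ is at most the mean of its values at $r$ and $r'$. If $\varrho(\bar r)=1$, equality holds for each summand. For $|w|^2$ this gives $r_w=r'_w$. Now consider $H(e^{-s}\ell_j)$, marking values at $r'$ and $\bar r$ by primes and bars. If exactly one of $\ell_j,\ell_j'$ is infinite, equality fails. If both are finite, then
\begin{equation}\label{mid}
\bar s=\tfrac12(s+s')-\tfrac12|r_z-r_z'|^2,\qquad \bar\ell_j=\tfrac12(\ell_j+\ell_j')\geq\sqrt{\ell_j\ell_j'}.
\end{equation}
By \eqref{H}, equality then forces $r_z=r'_z$ and $\ell_j=\ell'_j$. So $r_\zeta=r'_\zeta$ in all cases. Since $r\neq r'$, we must have $r_z\neq r'_z$, and hence all $\ell_j,\ell'_j$ are infinite. This proves \eqref{strict}.

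The construction of $Y$ in section 3 did not use semialgebraicity. Applied to two points of $\exp_I(Y)$, \eqref{strict} shows that every analytic disc in $b\Omega$ lies in $\{\zeta=0\}$. Along this set, the functions \eqref{rho2} agree to infinite order. This gives the last assertion of (ii).

\smallskip

Suppose now that $N_1$ is not compact. By $(S_1)$, there are $t>0$, distinct $a_k\in\A$, and points $x_k,x_k'\in K_{a_k}(t)$ with $e^{x_k}\to r$, $e^{x'_k}\to r'$, and $r\neq r'$. The midpoint $\bar x_k$ also lies in $K_{a_k}(t)$, so
\begin{equation}\label{move}
\bar x_k+\xi\in X\quad\Longrightarrow\quad a_k\cdot\xi<t.
\end{equation}
If $\varrho(\bar r)<1$, then for all large $k$ we could take for $\xi$ a fixed positive multiple of $\one$. This is impossible, because $a_k\cdot\one\to\infty$. So \eqref{strict} applies. By \eqref{mid}, there is $\delta>0$ such that
\[
s(\bar x_k)\leq\tfrac12\big(s(x_k)+s(x'_k)\big)-\delta\quad\text{for large }k,
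\qquad\text{and}\qquad \ell_j(\bar x_k)\to\infty .
\]
Fix $\xi\in\R^m$, viewed as a displacement of the coordinates $\log|\zeta_j|$. In case (ii), assume that $\xi_1+\theta\xi_2\leq\delta$. For large $k$ we have $\ell_j(\bar x_k)-\xi_j\geq e^{-\delta}\ell_j(\bar x_k)$. Hence the value of $e^{-s}\ell_j$ at $\bar x_k+\xi$ is at least the geometric mean of its values at $x_k$ and $x'_k$. The same is true for $U$, by the restriction on $\xi$. In view of \eqref{H}, $\bar x_k+\xi\in X$. Thus \eqref{move} gives
\begin{equation}\label{arith}
(a_k)_\zeta\cdot\xi<t\qquad\text{for all large }k.
\end{equation}

In case (i), the choice $\xi=t$ contradicts $(a_k)_\zeta\geq1$. So $N_1$ is compact, and (i) is proved.

In case (ii), the choice $\xi=(\delta/3,\delta/3)$ shows that $(a_k)_\zeta$ is bounded. Along a subsequence it is a fixed pair $(\beta_1,\beta_2)$ of positive integers. Taking $\xi=T(\theta,-1)$ in \eqref{arith}, we get $T(\theta\beta_1-\beta_2)<t$ for every real $T$. Hence $\theta=\beta_2/\beta_1$. So $N_1$ is compact when $\theta$ is irrational.

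\smallskip

It remains to treat $\theta=\beta_2/\beta_1$, with positive integers $\beta_1,\beta_2$. Put $a_k=(1,k,\beta_1,\beta_2)$. Write $y=\log|w|$ and $A(y)=H^{-1}(1-e^{2y})$. The function $A$ is positive and continuous on $(-\infty,0)$, and $A(y)\to\infty$ as $y\to0$. On $X$ we have $U>A(y)$, and therefore
\[
a_k\cdot x=\log|z|+ky-\beta_1(9U+s)<\phi_k(y):=ky-9\beta_1A(y).
\]
Let $y_k<0$ maximize $\phi_k$. Since $ky_k\geq\phi_k(y)$ for every fixed $y<0$, we have $y_k\to0$.

Given $z$ with $\log|z|\in[-2,-1]$, take $y=y_k$, and choose $\ell_1=\ell_2$ so that $U=A(y_k)+1$. Then $\chi(s)=0$ and $e^{-s}\ell_j\geq3e^{-s}U\geq U$. For large $k$, the second inequality in \eqref{H} yields
\[
\varrho\leq e^{2y_k}+3H(A(y_k)+1)<e^{2y_k}+H(A(y_k))=1.
\]
So this point belongs to $X$, and it satisfies $a_k\cdot x\geq\phi_k(y_k)-2-10\beta_1$. Consequently, the projection of $K_{a_k}(3+10\beta_1)$ to the first coordinate contains $[-2,-1]$ for all large $k$. Thus $(S_1)$ holds, and $N_1$ is not compact.
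\end{proof}

\emph{Remark:} For every $\theta$, the last computation applies to the real exponents $(1,k,1,\theta)$. So for irrational $\theta$, condition (iii) holds on the integer lattice but fails for real exponents with entries at least one.

\section{Appendix}

Inequality \eqref{MK} is standard. Since our domains have no boundary regularity, we include its derivation from the smooth case, using the regularization procedure of \cite{Straube97}.

\begin{lemma}
Inequality \eqref{MK} holds on every bounded pseudoconvex domain $\Omega$, for $1\leq q\leq n$.
\end{lemma}

\begin{proof}
On smooth bounded pseudoconvex domains, \eqref{MK} follows from the Morrey--Kohn formula and the density of smooth forms in $dom(Q)$ (\cite{StraubeBook}, chapter 2). Exhaust $\Omega$ by such domains $\Omega_l$. Denote by $S^l_q=\dbar^*N_q$ the canonical solution operator on $\Omega_l$, and by $P^l$ the orthogonal projection onto the $\dbar$-closed $(0,q-1)$-forms there.

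Given $u\in dom(Q)$, put $g=\dbar^*u$. Restricting $\dbar u$ and $g$ to $\Omega_l$, define
\[
u_l=S^l_{q+1}\dbar u+(S^l_q)^*g,
\]
where the first term is absent if $q=n$. On $\Omega_l$, we have $u_l\in dom(\dbar)\cap dom(\dbar^*)$, with $\dbar u_l=\dbar u$ and $\dbar^*u_l=g-P^lg$. So the left hand side of \eqref{MK} for $u_l$ is at most $Q(u)$. The norms of the solution operators are bounded in terms of the diameter of $\Omega$. Hence a subsequence of the $u_l$, extended by zero, converges weakly to a form $u'$. Then $\dbar u'=\dbar u$, and by lower semicontinuity the left hand side of \eqref{MK} for $u'$ is at most $Q(u)$.

Every weak limit point of the forms $P^lg$, extended by zero, is $\dbar$-closed on $\Omega$, and so is orthogonal to $g$. Therefore $\|P^lg\|^2=(P^lg,g)\to0$. For $\eta\in dom(\dbar)$, it follows that
\[
(u',\dbar\eta)=\lim_l\,(g-P^lg,\eta)_{\Omega_l}=(g,\eta).
\]
Thus $u'-u\in\ker\dbar\cap\ker\dbar^*=\{0\}$, and \eqref{MK} holds for $u$.
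\end{proof}

\begin{thebibliography}{99}

\bibitem{BCR} J. Bochnak, M. Coste, and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{CSS20} M. \c{C}elik, S. \c{S}ahuto\u{g}lu, and E. J. Straube, \emph{Convex domains, Hankel operators, and maximal estimates}, Proc. Amer. Math. Soc. \textbf{148} (2020), 751--764.

\bibitem{CF05} M. Christ and S. Fu, \emph{Compactness in the $\dbar$-Neumann problem, magnetic Schr\"odinger operators, and the Aharonov--Bohm effect}, Adv. Math. \textbf{197} (2005), 1--40.

\bibitem{DallAra} G. M. Dall'Ara, \emph{On noncompactness of the $\dbar$-Neumann problem on pseudoconvex domains in $\C^3$}, J. Math. Anal. Appl. \textbf{457} (2018), 233--247.

\bibitem{FS98} S. Fu and E. J. Straube, \emph{Compactness of the $\dbar$-Neumann problem on convex domains}, J. Funct. Anal. \textbf{159} (1998), 629--641.

\bibitem{FS01} S. Fu and E. J. Straube, \emph{Compactness in the $\dbar$-Neumann problem}, Complex Analysis and Geometry (Columbus, OH, 1999), de Gruyter, 2001, 141--160. Cited with the numbering of arXiv:math/9912122.

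\bibitem{Hormander} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, third ed., North-Holland, 1990.

\bibitem{Kohn79} J. J. Kohn, \emph{Subellipticity of the $\dbar$-Neumann problem on pseudo-convex domains: sufficient conditions}, Acta Math. \textbf{142} (1979), 79--122.

\bibitem{SS06} S. \c{S}ahuto\u{g}lu and E. J. Straube, \emph{Analytic discs, plurisubharmonic hulls, and non-compactness of the $\dbar$-Neumann operator}, Math. Ann. \textbf{334} (2006), 809--820.

\bibitem{SSU89} N. Salinas, A. Sheu, and H. Upmeier, \emph{Toeplitz operators on pseudoconvex domains and foliation $C^*$-algebras}, Ann. of Math. (2) \textbf{130} (1989), 531--565.

\bibitem{Straube97} E. J. Straube, \emph{Plurisubharmonic functions and subellipticity of the $\dbar$-Neumann problem on non-smooth domains}, Math. Res. Lett. \textbf{4} (1997), 459--467.

\bibitem{StraubeBook} E. J. Straube, \emph{Lectures on the $L^2$-Sobolev Theory of the $\dbar$-Neumann Problem}, European Mathematical Society, 2010.

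\bibitem{WYZ} Q. Wang, Y. Yuan, and X. Zhang, \emph{Analytic discs and compactness of the $\dbar$-Neumann operator}, arXiv:2609.01561.

\bibitem{Yuan} Y. Yuan, \emph{Compactness of the $\dbar$-Neumann operator without property $(P)$}, arXiv:2612.33549.

\bibitem{Zimmer} A. Zimmer, \emph{Compactness of the $\dbar$-Neumann problem on domains with bounded intrinsic geometry}, J. Funct. Anal. \textbf{281} (2021), 108992.

\end{thebibliography}

\end{document}
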